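\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\NL}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf A short proof of stability for the 3D Boussinesq equations with rotation near the Couette flow and stratified temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Rotation and stable stratification can both act as restoring forces in a sheared fluid. For the rotating Boussinesq equations on $\T\times\R\times\T$, Huang, Luo, Sun and Xu proved that the Couette flow $(y,0,0)$ with temperature $1+\alpha^2z$ is stable under perturbations of size $\mathbf{Re}^{-14/15}$, with enhanced dissipation, inviscid damping and dispersion. We give a short, self-contained proof of their theorem. We estimate together the perturbation, its vertical derivative and the vertical vorticity. Thanks to the linearized potential vorticity, an energy with time-independent coefficients bounds the linear evolution of these unknowns without loss. Their nonlinearity is the divergence of a quadratic expression in the same unknowns. Gronwall's inequality, product rules and one van der Corput estimate then suffice, with no quasi-linear decomposition, commutator estimate or normal form. The argument allows perturbations of size $\mathbf{Re}^{-11/12}$ and every positive Bradshaw--Richardson number other than $\alpha^2$.

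\tableofcontents

\section{Introduction}

We study a rotating, buoyant, incompressible fluid governed by
\begin{equation}\label{eq:bous}
\begin{cases}
\p_tV+V\cdot\na V-\nu\Delta V+\na\mathcal P+\beta\,\mathrm e_3\times V=\mathcal T\mathrm e_3,\\
\p_t\mathcal T+V\cdot\na\mathcal T-\nu\Delta\mathcal T=0,\qquad \na\cdot V=0,
\end{cases}
\end{equation}
for $(x_1,y,z)\in\T\times\R\times\T$, where $\T=\R/2\pi\mathbb Z$. The unknowns are the velocity $V$, the temperature $\mathcal T$ and the pressure $\mathcal P$. The parameter $\beta$ measures the rotation, and $\nu=\mathbf{Re}^{-1}\in(0,1)$. For $\alpha>0$, the pair
\[
V_s=(y,0,0),\qquad \mathcal T_s=1+\alpha^2z
\]
is a steady state. The perturbations $u=V-V_s$ and $\theta=-(\mathcal T-\mathcal T_s)/\alpha$, which are periodic in $x_1$ and $z$, solve
\begin{equation}\label{eq:pert}
\begin{cases}
(\p_t+y\p_{x_1}-\nu\Delta)u+\big((1-\beta)u^2,\ \beta u^1,\ \alpha\theta\big)+\na\varpi=-u\cdot\na u,\\
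(\p_t+y\p_{x_1}-\nu\Delta)\theta-\alpha u^3=-u\cdot\na\theta,\\
\na\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_{\rm in},\theta_{\rm in}),
\end{cases}
\end{equation}
where $\varpi$ is the pressure perturbation. We work in the regime where the Bradshaw--Richardson number
\[
B_\beta=\beta(\beta-1)
\]
is positive.

\subsection{Background and motivation}

For a function $g$, let $g_0$ be its average in the first variable and $\overline g_0$ the average of $g_0$ in $z$. We call $g_{\neq}=g-g_0$, $\widetilde g_0=g_0-\overline g_0$ and $\overline g_0$ the nonzero, simple-zero and double-zero modes. The stability threshold problem asks for the least $\gamma$ such that perturbations much smaller than $\nu^\gamma$ remain small for all time.

\subsubsection{Known results without stratification}

For the 3D Navier--Stokes equations near the Couette flow in Sobolev spaces, Bedrossian, Germain and Masmoudi \cite{BGM} proved $\gamma\le3/2$, and Wei and Zhang \cite{WZ} proved $\gamma\le1$. A main obstruction is the lift-up effect on the zero modes. Rotation with $B_\beta>0$ replaces it by dispersive oscillations. In that setting Huang, Sun and Xu \cite{HSX1,HSX2} obtained $\gamma\le1$. Coti Zelati, Del Zotto and Widmayer \cite{CDW2} reached $\gamma\le8/9$ for data without double-zero modes. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} reached $\gamma\le5/6$ without that restriction.

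\subsubsection{Known results with stratification}

The combination of mixing and dispersion was introduced by Coti Zelati, Del Zotto and Widmayer \cite{CDW1}, who proved $\gamma\le11/12$ without rotation for stratification in the $y$ direction.

For \eqref{eq:pert}, Huang, Luo, Sun and Xu \cite{HLSX} proved $\gamma\le14/15$ when $B_\beta>1/4$ and $B_\beta\ne\alpha^2$. They use nonlocal symmetrized unknowns, a cross-term energy and eight time-dependent Fourier multipliers, and they split both the zero and the nonzero modes into two subsystems of different regularity. Huang, Luo, Sun, Wu and Xu \cite{HLSWX} then proved stability for Sobolev data of size $\nu^{2/3}(1+|\log\nu|)^{-1-a_0}$, $0<a_0<1/2$, with no $L^1$ or mean-zero assumption. Their proof keeps the symmetrized unknowns and the multiplier method, and adds a cubic energy correction based on an analysis of resonances. Their threshold is better than the one below. Our purpose is a simple proof of the theorem of \cite{HLSX}, including its dispersive estimate.

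Our main tool, the linearized potential vorticity, is classical in geophysical fluid dynamics; see \cite{VY} for this shear flow. Yao used it for linear and nonlinear stability without rotation \cite{Yao1}, and for linear stability with rotation \cite{Yao2}. The latter paper also suggests that a nonlinear argument should follow both this quantity and the vertical vorticity.

\subsection{Summary of main result}

Pass to the moving frame $x=x_1-ty$, and put
\[
\p_y^L=\p_y-t\p_x,\qquad \na_L=(\p_1^L,\p_2^L,\p_3^L)=(\p_x,\p_y^L,\p_z),\qquad \Delta_L=\na_L\cdot\na_L .
\]
Let $f=(f^1,\dots,f^4)=(U,\Theta)$ denote $(u,\theta)$ in the variables $(t,x,y,z)$, and let $f_{\rm in}=(u_{\rm in},\theta_{\rm in})$. Then \eqref{eq:pert} reads
\begin{equation}\label{eq:f}
\p_tf-\nu\Delta_Lf+Jf+(\na_LP,0)=-U\cdot\na_Lf,\qquad \na_L\cdot U=0,
\end{equation}
where $Jf=\big((1-\beta)U^2,\ \beta U^1,\ \alpha\Theta,\ -\alpha U^3\big)$. Our unknown is
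\begin{equation}\label{eq:G}
G=\D f:=(f,\ \p_zf,\ W),\qquad W=\p_xf^2-\p_y^Lf^1 .
\end{equation}
We also write
\[
v=(U_0^2,\widetilde U_0^3)=(u_0^2,\widetilde u_0^3),\qquad q_*=\big|\sqrt{B_\beta}-\alpha\big| .
\]
Incompressibility and square integrability force $\overline U{}_0^2=0$, so $v$ has zero mean in $z$.

\begin{thm}[\textbf{Linear stability}]\label{thm:lin}
Let $B_\beta>0$, and let $f$ solve \eqref{eq:f} with the right-hand side set to zero. There is $C=C(\alpha,\beta)$ such that:

$(1)$ For every $s\ge0$,
\[
\|G_0(t)\|_{H^s}+e^{\nu^{1/3}t}\|G_{\neq}(t)\|_{H^s}\le C\|G(0)\|_{H^s}.
\]

$(2)$ If $B_\beta\ne\alpha^2$, then
\[
\|v(t)\|_{L^\infty}\le C(q_*t)^{-1/3}e^{-\nu t}\|\widetilde f_0(0)\|_{W^{3,1}} .
\]
\end{thm}

No derivative is lost in part (1), and this is what makes the proof of the main theorem short.

\begin{thm}[\textbf{Nonlinear stability}]\label{thm:main}
Let $\alpha,B_*>0$, and let $N\ge5$ be an integer. Suppose that $B_\beta\ge B_*$ and $B_\beta\ne\alpha^2$. There are $\delta=\delta(N,\alpha,\beta)>0$ and $C=C(N,\alpha,B_*)$ with the following property. If $\nu\in(0,1)$, $\na\cdot u_{\rm in}=0$,
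\begin{equation}\label{eq:mean}
\int_{\T^2}u^3_{\rm in}\,dx_1dz=\int_{\T^2}\theta_{\rm in}\,dx_1dz=0,
\end{equation}
and
\begin{equation}\label{eq:small}
\epsilon:=\|(u_{\rm in},\theta_{\rm in})\|_{H^{N+1}\cap W^{N+3,1}}\le\delta\nu^{11/12},
\end{equation}
then \eqref{eq:pert} has a unique global solution in $C([0,\infty);H^{N+1})$, and the following estimates hold.

$(1)$ Global stability: for $0\le s\le N-1$,
\[
\|(U,\Theta)\|_{L^\infty H^s}+\nu^{1/6}\|(U_{\neq},\Theta_{\neq})\|_{L^2H^s}+\nu^{1/2}\|\na_L(U,\Theta)\|_{L^2H^s}\le C\epsilon .
\]

$(2)$ Inviscid damping and enhanced dissipation:
\[
\|(U_{\neq},\Theta_{\neq})(t)\|_{H^{N-1}}+\jb t\|U^2_{\neq}(t)\|_{H^{N-2}}\le Ce^{-\nu^{1/3}t}\epsilon .
\]

$(3)$ Nonlinear dispersion: with $\epsilon_0=\|\widetilde f_0(0)\|_{W^{5,1}}$,
\[
\|(u_0^2,\widetilde u_0^3)(t)\|_{W^{2,\infty}}\le C(q_*t)^{-1/3}e^{-\nu t}\epsilon_0+Cq_*^{-1/3}\nu^{-2/3}\epsilon^2 .
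\]
\end{thm}

\begin{re}
Taking $B_*=1/4$ gives the nonlinear stability theorem of \cite{HLSX}. That theorem assumes \eqref{eq:mean}, $s\ge7$, $N\ge s+4$, one more $L^2$ derivative of $u_{\rm in}$, and the smaller size $\delta\nu^{14/15}$. (If its $N$ is not an integer, use $\lfloor N\rfloor$ here.) Its version of (2) has a prefactor $b_{\alpha,\beta}\ge1$ and a rate $\lambda\nu^{1/3}$ with $\lambda<1/16$.

Its version of (3) is written with $q=|B_\beta-\alpha^2|/\alpha$, and follows from
\[
q_*^{-1/3}=\big(1+\sqrt{B_\beta}/\alpha\big)^{1/3}q^{-1/3}.
\]
We use $q_*$ because it makes the constant independent of $\beta$. With $q$, the constant cannot stay bounded as $|\beta|\to\infty$; see Remark \ref{re:q}.
\end{re}

\subsection{Obstacles and strategies}

\subsubsection{Linear stability}

\paragraph{Difficulty: transient growth.}
A nonzero mode of $f$ can grow by a factor $\nu^{-1/3}$ before viscosity damps it. If this loss enters the nonlinear estimates, a direct argument gives only $\gamma\le1$.

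\paragraph{Strategy: control the pressure by the potential vorticity.}
Give $|U^1|^2$ the weight $\beta/(\beta-1)$ in the energy. This is the usual symmetrization of the zero modes (see \cite{LSWWZ}), but we use it for all modes. The only linear error is then the work of $\p_xP$ against $U^1$. The source of the linear pressure consists of $W$, $\p_xU^2$ and $\p_z\Theta$. Moreover, $W$ differs by a multiple of $\p_z\Theta$ from the potential vorticity, which solves a heat equation. Measured against $|\wh G|^2$, the error therefore has a coefficient whose time integral is bounded uniformly in frequency.

\subsubsection{Nonlinear stability}

\paragraph{Difficulty: closing the estimate for $G$.}
The vector $G$ contains only some first derivatives of $f$; for instance, $\p_y^LU^3$ is missing. Also, zero modes live for a time $\nu^{-1}$, so dissipation alone controls their interactions only when $\epsilon\ll\nu$.

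\paragraph{Strategy: flux form and dispersion.}
In the flux form of the vertical vorticity equation, emphasized by Haynes and McIntyre \cite{HM}, the fluxes contain no missing derivative. Every interaction involving a nonzero mode is then handled by the algebra property of $H^N$. Among zero modes, each flux that matters has a factor $v$, $\p_zv$ or $\overline U{}_0^3$. As in \cite{CDW1,CDW2,HLSX}, the first two disperse, and the third is small because it starts from zero. Norms with one extra $z$-derivative, and $L^2_tL^\infty_y$ bounds for zero modes, appear in \cite{LSWWZ}. We let the heat kernel absorb the derivatives lost in the dispersive estimate, so the bootstrap needs only one level of regularity.

\medskip
Section \ref{sec:pre} fixes notation. Section \ref{sec:lin} proves the linear estimates with forcing, and Section \ref{sec:non} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

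\subsection{Notation}

We assume $B_\beta\ge B_*>0$ throughout. Constants in $\lesssim$ depend only on $N,\alpha,B_*$, and those in $\lesssim_\beta$ only on $N,\alpha,\beta$. None depends on $\nu$ or on the time interval. We write $\jb r=(1+r^2)^{1/2}$, $r_+=\max(r,0)$ and $|k,l|=(k^2+l^2)^{1/2}$. The frequencies dual to $(x,y,z)$ are $(k,\eta,l)\in\mathbb Z\times\R\times\mathbb Z$, and $-\Delta_L=|\na_L|^2$ has symbol
\[
p=k^2+(\eta-kt)^2+l^2 .
\]

\subsection{Functional spaces}

Put $Ag=g_0+e^{\nu^{1/3}t}g_{\neq}$. On a time interval $[0,T]$ we measure solutions and forces by
\begin{align*}
\|g\|_{X^s}&=\|Ag\|_{L^\infty H^s}+\nu^{1/6}\|Ag_{\neq}\|_{L^2H^s}+\nu^{1/2}\|\na_LAg\|_{L^2H^s},\\
\|g\|_{Y^s}&=\nu^{-1/2}\big\||\na_L|^{-1}Ag\big\|_{L^2H^s}.
\end{align*}
In particular,
\begin{equation}\label{eq:Ydiv}
\|\p_j^Lg\|_{Y^s}\le\nu^{-1/2}\|Ag\|_{L^2H^s}.
\end{equation}

For an integer $n\ge0$, let
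\[
[g]_n(y)=\sum_{|\iota|\le n}\|\p_{x,y,z}^\iota g(\cdot,y,\cdot)\|_{L^2(\T^2)},\qquad \|g\|_{Z^n_\rho}=\big\|[g]_n\big\|_{L^\rho(\R)} .
\]
Thus $Z_2^n=H^n$. Suppose that $3\le n\le N$. In each term of the Leibniz formula for $\p^\iota(gh)$, $|\iota|\le n$, one factor carries at most $n-2$ derivatives. Since $H^2(\T^2)\subset L^\infty(\T^2)$, we get $[gh]_n\lesssim[g]_n[h]_n$. H\"older's inequality in $y$ gives
\begin{equation}\label{eq:prod}
\|gh\|_{Z_1^n}\lesssim\|g\|_{H^n}\|h\|_{H^n},\qquad \|gh\|_{H^n}\lesssim\|g\|_{Z_\infty^n}\|h\|_{H^n}.
\end{equation}
We also use that $H^N$ is an algebra. For $0\le n\le N+2$, the Sobolev and Poincar\'e inequalities in $z$ give
\begin{equation}\label{eq:emb}
\|g_0\|_{Z_1^n}\lesssim\|g_0\|_{W^{n+1,1}},\qquad
\|\widetilde g_0\|_{W^{n,\infty}}+\|\widetilde g_0\|_{Z^n_\infty}\lesssim\|\p_zg_0\|_{Z^n_\infty}.
\end{equation}

\begin{lem}[\textbf{Van der Corput}, {\cite[Chapter VIII, \S1.2]{Stein}}]\label{lem:vdc}
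Let $\phi$ and $m$ be smooth on a compact interval $I$, with $\phi$ real and $|\phi''|\ge\lambda>0$. Then, for an absolute constant $C$,
\[
\Big|\int_Ie^{i\phi}m\,dr\Big|\le C\lambda^{-1/2}\big(\|m\|_{L^\infty(I)}+\|m'\|_{L^1(I)}\big).
\]
\end{lem}

\section{The linear stability}\label{sec:lin}

In this section $f=(U,\Theta)$ solves the forced linear system
\begin{equation}\label{eq:forced}
\p_tf-\nu\Delta_Lf+Jf+(\na_LP,0)=F,\qquad \na_L\cdot U=0 .
\end{equation}
Differentiating the constraint in time gives $\na_L\cdot\p_tU=\p_xU^2$. Hence
\begin{equation}\label{eq:P}
P=P^L+\Delta_L^{-1}\na_L\cdot(F^1,F^2,F^3),\qquad
\Delta_LP^L=\beta W-2\p_xU^2-\alpha\p_z\Theta .
\end{equation}
Since $\p_tW=\p_x\p_tU^2-\p_y^L\p_tU^1+\p_xU^1$, we also have
\[
(\p_t-\nu\Delta_L)W=(\beta-1)\p_zU^3+\p_xF^2-\p_y^LF^1 .
\]
The equation for $\Theta$ cancels the first term on the right. The linearized potential vorticity
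\[
\Pi=W-\frac{\beta-1}{\alpha}\p_z\Theta
\]
therefore satisfies
\begin{equation}\label{eq:Pi}
(\p_t-\nu\Delta_L)\Pi=\p_xF^2-\p_y^LF^1-\frac{\beta-1}{\alpha}\p_zF^4 .
\end{equation}

\subsection{Energy estimate for all modes}

Enhanced dissipation comes from the following form of Gronwall's inequality, which takes the place of the bounded multipliers of \cite{BGM}.

\begin{lem}\label{lem:gron}
Fix $(k,\eta,l)\ne0$. Let $a=\nu^{1/3}$ if $k\ne0$, and $a=0$ if $k=0$. Suppose that $E,\Gamma,h\ge0$, that $E$ is absolutely continuous, and that
\[
\tfrac12E'+\nu pE\le\Gamma E+h\sqrt E\quad\text{on }[0,T].
\]
Then
\[
\sup_{[0,T]}e^{2at}E+\int_0^T(\nu p+a)e^{2at}E\,dt\lesssim e^{2\int_0^T\Gamma\,dt}\Big(E(0)+\int_0^T\frac{e^{2at}h^2}{\nu p}\,dt\Big).
\]
\end{lem}

\begin{proof}
Since $2h\sqrt E\le\frac12\nu pE+2h^2/(\nu p)$, the function $\mathcal E=e^{2at}E$ satisfies
\[
\mathcal E'+\big(\tfrac12\nu p+a\big)\mathcal E\le\big(2\Gamma+(3a-\nu p)_+\big)\mathcal E+\frac{2e^{2at}h^2}{\nu p}.
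\]
If $k=0$, then $(3a-\nu p)_+=0$. If $k\ne0$, then $p\ge(t-\eta/k)^2$, so
\[
\int_\R(3a-\nu p)_+\,dt\le\int_\R(3-\tau^2)_+\,d\tau<\infty .
\]
Now apply Gronwall's inequality.
\end{proof}

\begin{pro}\label{pro:energy}
For $s\ge0$, solutions of \eqref{eq:forced} satisfy
\begin{align}
\|\D f\|_{X^s}&\lesssim_\beta\|\D f(0)\|_{H^s}+\|\D F\|_{Y^s},\label{eq:lin1}\\
\|f\|_{X^{s}}&\lesssim\|f(0)\|_{H^{s+1}}+\|F\|_{Y^{s+1}}.\label{eq:lin2}
\end{align}
\end{pro}

The bootstrap uses only \eqref{eq:lin1}. Estimate \eqref{eq:lin2} serves to make the final constants independent of $\beta$.

\begin{proof}
Let $\kappa=\beta/(\beta-1)>0$ and
\[
|\wh f|_\kappa^2=\kappa|\wh{U^1}|^2+|\wh{U^2}|^2+|\wh{U^3}|^2+|\wh\Theta|^2 .
\]
Since $\kappa+\kappa^{-1}=2+1/B_\beta\lesssim1$, this is comparable to $|\wh f|^2$. Since $\kappa(1-\beta)=-\beta$, the matrix $J$ is skew-adjoint for the associated inner product. By incompressibility, the pressure contributes only through the excess weight $\kappa-1$ of $U^1$. The part of $\na_LP$ due to $F$ has Fourier transform bounded by $|\wh F|$. Thus
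\begin{equation}\label{eq:en}
\tfrac12\p_t|\wh f|_\kappa^2+\nu p|\wh f|_\kappa^2\le(1-\kappa)\operatorname{Re}\big(ik\wh{P^L}\,\overline{\wh{U^1}}\big)+C|\wh F||\wh f| .
\end{equation}
Set $\Gamma_0=|k|\,|k,l|/p$. Then $\Gamma_0=0$ for $k=0$, and $\int_\R\Gamma_0\,dt=\pi$ for $k\ne0$.

To prove \eqref{eq:lin1}, take
\[
E=\jb l^2|\wh f|_\kappa^2+|\wh\Pi|^2,\qquad\text{so that}\qquad |\wh{\D f}|^2\lesssim_\beta E\lesssim_\beta|\wh{\D f}|^2 .
\]
The pressure term in \eqref{eq:en} vanishes for $k=0$. For $k\ne0$ we have $\jb l\le|k,l|$, and \eqref{eq:P} gives
\[
\jb l^2|k||\wh{P^L}||\wh{U^1}|\lesssim_\beta\frac{|k|}{p}\Big(\jb l|\wh W|+|k,l|\jb l|\wh f|\Big)\jb l|\wh f|\lesssim_\beta\Gamma_0E .
\]
Combining this with \eqref{eq:en} and \eqref{eq:Pi}, we obtain
\[
\tfrac12\p_tE+\nu pE\le C_\beta\Gamma_0E+C_\beta|\wh{\D F}|\sqrt E .
\]
Apply Lemma \ref{lem:gron}, multiply by $(1+k^2+\eta^2+l^2)^s$, and sum and integrate over the frequencies. This gives \eqref{eq:lin1}.

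To prove \eqref{eq:lin2}, take $E=|\wh f|_\kappa^2$. Writing out $W$ in \eqref{eq:P}, we find
\[
(1-\kappa)\,ik\wh{P^L}=\frac kp\Big(\kappa(\eta-kt)\wh{U^1}+(\kappa-2)k\wh{U^2}+(\kappa-1)\alpha l\wh\Theta\Big).
\]
By \eqref{eq:en}, Lemma \ref{lem:gron} applies with $h=C|\wh F|$ and $\Gamma=C\Gamma_0+\big(k(\eta-kt)/p\big)_+$. For $k\neq0$ the last term equals $(-\frac12\p_t\log p)_+$. Its integral over $t\ge0$ is at most $\frac12\log\big(p(0)/|k,l|^2\big)\le\log\jb\eta$. Hence $e^{2\int\Gamma}\lesssim\jb\eta^2$, which costs one derivative and gives \eqref{eq:lin2}.
\end{proof}

\subsection{Analysis of the simple-zero modes}

Let $k=0$ and $l\ne0$. Put
\[
r=\frac\eta l,\qquad \omega(r)=\frac{\sqrt{B_\beta+\alpha^2r^2}}{\jb r}.
\]
For a function $g(y,z)$ with four components, define
\[
b[g]=\frac{\wh{g^2}-r\wh{g^3}}{\jb r},\qquad d[g]=\frac{\beta\wh{g^1}-\alpha r\wh{g^4}}{\sqrt{B_\beta+\alpha^2r^2}} .
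\]
Both expressions vanish on $(\na P_0,0)$. Incompressibility says $\wh{f_0^3}=-r\wh{f_0^2}$, and so
\[
\wh v=\frac{(1,-r)}{\jb r}\,b[f_0],\qquad b[Jf_0]=\omega\,d[f_0],\qquad d[Jf_0]=-\omega\,b[f_0].
\]
Thus \eqref{eq:forced} yields the damped oscillator
\[
(\p_t+\nu p)b[f_0]+\omega\,d[f_0]=b[F_0],\qquad (\p_t+\nu p)d[f_0]-\omega\,b[f_0]=d[F_0].
\]
Solving it, we get
\begin{equation}\label{eq:duh}
v(t)=S(t)\widetilde f_0(0)+\int_0^tS(t-\tau)F_0(\tau)\,d\tau,
\end{equation}
where $S(t)$ annihilates the modes $l=0$ and, for $l\ne0$,
\begin{equation}\label{eq:S}
\wh{S(t)g}=e^{-\nu tl^2\jb r^2}\,\frac{(1,-r)}{\jb r}\big(b[g]\cos\omega t-d[g]\sin\omega t\big).
\end{equation}

\subsection{Linear dispersive estimates}

\begin{pro}\label{pro:disp}
Let $B_\beta\ne\alpha^2$. For integers $0\le n\le N$ and $t>0$,
\begin{align}
\|\p_zS(t)g\|_{Z^n_\infty}&\lesssim(q_*t)^{-1/3}e^{-\nu t}\|g\|_{Z_1^{n+2}},\label{eq:d1}\\
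\|S(t)g\|_{Z^n_\infty}&\lesssim K(t)\|g\|_{Z_1^n},\label{eq:d2}
\end{align}
where $K(t)=\min\{(\nu t)^{-1/2},\,(q_*t)^{-1/3}(\nu t)^{-5/6}\}$. Moreover,
\begin{equation}\label{eq:int}
\|t^{-1/3}e^{-\nu t}\|_{L^2(0,\infty)}\lesssim\nu^{-1/6},\qquad \|K\|_{L^1(0,\infty)}=8q_*^{-1/4}\nu^{-3/4}.
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: the oscillatory integral.} Each entry of the symbol \eqref{eq:S} is a linear combination of the two functions $e^{-\nu tl^2\jb r^2}e^{\pm it\omega(r)}m(r)$, where $m$ is a product of two of
\[
\frac1{\jb r},\qquad\frac r{\jb r},\qquad\frac{\beta}{\sqrt{B_\beta+\alpha^2r^2}},\qquad\frac{\alpha r}{\sqrt{B_\beta+\alpha^2r^2}} .
\]
These are monotone on each half-line and bounded by $\max(1,\sqrt\kappa)$. Hence $\|m\|_{L^\infty}+\|m'\|_{L^1}\lesssim1$.

Define $r_0>0$ by $r_0^{-2}=1+\sqrt{1+3\alpha^2/B_\beta}$, so that $2\le r_0^{-2}\lesssim1$. Differentiation gives
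\[
\omega''=(B_\beta-\alpha^2)\frac{3\alpha^2r^4+2B_\beta r^2-B_\beta}{\jb r^5(B_\beta+\alpha^2r^2)^{3/2}}
=(B_\beta-\alpha^2)\frac{(r^2-r_0^2)(3\alpha^2r^2+B_\beta r_0^{-2})}{\jb r^5(B_\beta+\alpha^2r^2)^{3/2}} .
\]
Using $\sqrt{B_\beta+\alpha^2r^2}\le(\sqrt{B_\beta}+\alpha)\jb r$ and $|r|+r_0\ge r_0\jb r$, we deduce
\[
|\omega''(r)|\gtrsim q_*\jb r^{-5}\big||r|-r_0\big| .
\]

Let $R\ge1$ and $\ell>0$. Remove from $\{\jb r\le R\}$ the set $\{||r|-r_0|<\ell\}$, which has measure at most $4\ell$. At most three intervals remain, and on them $|t\omega''|\gtrsim q_*t\ell R^{-5}$. By Lemma \ref{lem:vdc}, for every $\zeta\in\R$,
\[
\Big|\int_{\jb r\le R}e^{i(\zeta r\pm t\omega)}m\,dr\Big|\lesssim\ell+R^{5/2}(q_*t\ell)^{-1/2}=2R^{5/3}(q_*t)^{-1/3},
\]
where we have chosen $\ell=R^{5/3}(q_*t)^{-1/3}$.

Now let $\chi$ be smooth on $[1,\infty)$ and decrease rapidly to zero. Since $\chi(\jb r)=\int_{\jb r}^\infty|\chi'(R)|\,dR$, it follows that
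\begin{equation}\label{eq:osc}
\Big|\int_\R e^{i(\zeta r\pm t\omega)}m(r)\chi(\jb r)\,dr\Big|\lesssim(q_*t)^{-1/3}I(\chi),
\end{equation}
where
\[
I(\chi)=\int_1^\infty R^{5/3}|\chi'(R)|\,dR=\chi(1)+\frac53\int_1^\infty R^{2/3}\chi(R)\,dR .
\]

\emph{Step 2: the kernels.} A Fourier multiplier acts on the $l$-th mode in $z$ by convolution in $y$ with a kernel $\mathcal K_l$. By Plancherel in $z$ and Minkowski's inequality, its norm from $Z_1^n$ to $Z_\infty^n$ is $\lesssim\sup_{l,y}|\mathcal K_l(y)|$. After the substitution $\eta=lr$, the kernels we need are combinations of the integrals \eqref{eq:osc} with $\zeta=ly$.

For $\p_z\Delta^{-1}S(t)$ the weight is $\chi(R)=R^{-2}e^{-\nu tl^2R^2}\le R^{-2}e^{-\nu t}$. The second formula for $I(\chi)$ gives $I(\chi)\lesssim e^{-\nu t}$. Applying this operator to $\Delta g$ proves \eqref{eq:d1}.

For $S(t)$ the weight is $\chi(R)=|l|e^{-\nu tl^2R^2}$. The first formula gives
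\[
I(\chi)\le|l|(\nu tl^2)^{-5/6}\int_0^\infty\tau^{5/6}e^{-\tau}\,d\tau\lesssim(\nu t)^{-5/6}.
\]
The kernel is also bounded by $C\int_\R\chi(\jb r)\,dr\lesssim(\nu t)^{-1/2}$. This proves \eqref{eq:d2}.

Finally, the first bound in \eqref{eq:int} follows by scaling, and the second by splitting the integral at $t=(q_*\nu)^{-1/2}$.
\end{proof}

Theorem \ref{thm:lin} follows by taking $F=0$. Part (1) is contained in \eqref{eq:lin1}, and part (2) follows from \eqref{eq:duh}, \eqref{eq:d1} and \eqref{eq:emb}.

\section{The nonlinear stability}\label{sec:non}

\subsection{The bootstrap step}

Assume the hypotheses of Theorem \ref{thm:main}, with $\epsilon>0$; zero data give the zero solution.

On bounded time intervals, $p$ is comparable to $k^2+\eta^2+l^2$. After the pressure is eliminated by \eqref{eq:P}, system \eqref{eq:f} is a heat equation with bounded linear terms, whose nonlinearity is a first-order multiplier applied to $U\otimes f$. The standard contraction argument gives a unique maximal solution
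\[
f\in C([0,T_*);H^{N+1})\cap L^2_{\rm loc}([0,T_*);H^{N+2}).
\]
If $T_*<\infty$, then $\|f(t)\|_{L^\infty}$ is unbounded. This follows from the $H^{N+1}$ energy estimate and the inequality $\|U\otimes f\|_{H^{N+1}}\lesssim\|f\|_{L^\infty}\|f\|_{H^{N+1}}$.

Fix $T<T_*$, and set on $[0,T]$
\[
\NL=U\cdot\na_Lf,\qquad M=\|G\|_{X^N},\qquad \sigma=\nu^{-2/3}M+\nu^{-1/2}\|\p_zv\|_{L^2Z^N_\infty}.
\]
Section \ref{sec:lin} applies with $F=-\NL$. By \eqref{eq:lin1}, there is $C_1=C_1(N,\alpha,\beta)$ such that
\begin{equation}\label{eq:M}
M\le C_1\big(\epsilon+\|\D\NL\|_{Y^N}\big).
\end{equation}

\begin{pro}[Bootstrap step]\label{pro:boot}
If $\delta=\delta(N,\alpha,\beta)\in(0,1)$ is small enough and $M\le3C_1\epsilon$, then
\[
\|\D\NL\|_{Y^N}\le\epsilon\qquad\text{and}\qquad M\le2C_1\epsilon .
\]
\end{pro}

\begin{proof}
We use Lemmas \ref{lem:sigma} and \ref{lem:flux} below. By \eqref{eq:small} and Lemma \ref{lem:sigma},
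\[
\sigma\lesssim_\beta\delta\nu^{1/4}+\delta^2\nu^{1/12}\lesssim\delta\nu^{1/12},\qquad 1+\nu^{-1}M\lesssim_\beta\nu^{-1/12}.
\]
Lemma \ref{lem:flux} then gives $\|\D\NL\|_{Y^N}\lesssim_\beta\delta\epsilon$. Choose $\delta$ small and apply \eqref{eq:M}.
\end{proof}

\subsection{Dispersive estimate on $v$}

\begin{lem}\label{lem:sigma}
We have $\sigma\lesssim_\beta\nu^{-2/3}(\epsilon+M)+\nu^{-7/4}M^2$.
\end{lem}

\begin{proof}
Since $G$ contains $f$ and $\p_zf$, the first product rule in \eqref{eq:prod} gives
\[
\|\p_z\NL_0\|_{L^2Z_1^N}\lesssim\|G\|_{L^\infty H^N}\|\na_LG\|_{L^2H^N}\le\nu^{-1/2}M^2 .
\]
By \eqref{eq:emb}, $\|\widetilde f_0(0)\|_{Z_1^{N+2}}\lesssim\epsilon$. Apply $\p_z$ to \eqref{eq:duh}. Use \eqref{eq:d1} for the initial term, and use \eqref{eq:d2} with Young's convolution inequality in time for the integral. By \eqref{eq:int},
\[
\|\p_zv\|_{L^2Z^N_\infty}\lesssim_\beta\nu^{-1/6}\epsilon+\nu^{-3/4}\cdot\nu^{-1/2}M^2 .
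\]
Multiplying by $\nu^{-1/2}$ proves the lemma.
\end{proof}

\subsection{Estimate of the nonlinear fluxes}

\begin{lem}\label{lem:flux}
We have $\|\D\NL\|_{Y^N}\lesssim\sigma M(1+\nu^{-1}M)$.
\end{lem}

\begin{proof}
\emph{Step 1: flux form.} With $H=\frac12\big((U^1)^2+(U^2)^2\big)$, we have
\[
\NL^1=\p_xH-U^2W+U^3\p_zU^1,\qquad \NL^2=\p_y^LH+U^1W+U^3\p_zU^2 .
\]
The function $H$ drops out of $\p_x\NL^2-\p_y^L\NL^1$. Since also $\NL=\sum_j\p_j^L(U^jf)$, we obtain
\begin{equation}\label{eq:flux}
\D\NL=\p_x\Phi^1+\p_y^L\Phi^2+\p_z\Phi^3,
\end{equation}
where
\begin{align*}
\Phi^1&=\big(U^1f,\ \ (\p_zU^1)f+U^1\p_zf,\ \ U^1W+U^3\p_zU^2\big),\\
\Phi^2&=\big(U^2f,\ \ (\p_zU^2)f+U^2\p_zf,\ \ U^2W-U^3\p_zU^1\big),\\
\Phi^3&=\big(U^3f,\ \ (\p_zU^3)f+U^3\p_zf,\ \ 0\big).
\end{align*}
Every term here is a product $gh$ of two components of $G$. By \eqref{eq:Ydiv}, it is enough to estimate the fluxes in the norm $\nu^{-1/2}\|A\,\cdot\,\|_{L^2H^N}$.

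\emph{Step 2: products containing a nonzero mode.} We have $gh-g_0h_0=g_{\neq}h+g_0h_{\neq}$. Bound $A$ by $e^{\nu^{1/3}t}$ and place this weight on the nonzero mode. The algebra property gives
\begin{equation}\label{eq:s2}
\nu^{-1/2}\|A(gh-g_0h_0)\|_{L^2H^N}\lesssim\nu^{-1/2}\|G\|_{L^\infty H^N}\|AG_{\neq}\|_{L^2H^N}\le\nu^{-2/3}M^2\le\sigma M .
\end{equation}

\emph{Step 3: products of zero modes with a dispersive factor.} It remains to treat the products $g_0h_0$, on which $A$ is the identity. Those in $\Phi^1$ are annihilated by $\p_x$. In $\Phi^2$ and $\Phi^3$, the first factor of each product is $U^2$, $U^3$ or the $z$-derivative of one of them. In that factor write
\[
(U_0^2,U_0^3)=v+(0,w),\qquad w=\overline U{}_0^3(t,y).
\]
By \eqref{eq:prod} and \eqref{eq:emb}, the terms with first factor $v$ or $\p_zv$ contribute at most
\begin{equation}\label{eq:s3}
C\nu^{-1/2}\|\p_zv\|_{L^2Z_\infty^N}\|G\|_{L^\infty H^N}\lesssim\sigma M .
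\end{equation}

\emph{Step 4: the double-zero mode.} Since $\p_zw=0$, the part of \eqref{eq:flux} not yet estimated is
\[
\Big(\p_z(w\widetilde f_0),\ \ \p_z(w\,\p_zf_0),\ \ -\p_y(w\,\p_zU_0^1)\Big).
\]
By \eqref{eq:Ydiv}, the algebra property and Poincar\'e's inequality in $z$, its $Y^N$ norm is at most
\begin{equation}\label{eq:s4}
C\nu^{-1/2}\|w\|_{L^\infty H^N}\|\p_zf_0\|_{L^2H^N}\lesssim\nu^{-1}M\|w\|_{L^\infty H^N}.
\end{equation}
To bound $w$, average \eqref{eq:f} in $x$ and $z$:
\[
(\p_t-\nu\p_y^2)w+\alpha\overline\Theta_0=-\p_y\overline{(U^2U^3)}_0,\qquad
(\p_t-\nu\p_y^2)\overline\Theta_0-\alpha w=-\p_y\overline{(U^2\Theta)}_0 .
\]
The initial data vanish by \eqref{eq:mean}, and the terms with $\alpha$ cancel in the $H^N$ energy estimate. Therefore
\begin{equation}\label{eq:w}
\|w\|_{L^\infty H^N}\lesssim\nu^{-1/2}\|U^2f\|_{L^2H^N}\lesssim\sigma M .
\end{equation}
The last inequality follows from \eqref{eq:s2} and \eqref{eq:s3}, because $U_0^2$ is a component of $v$. Combining \eqref{eq:s2}--\eqref{eq:w} proves the lemma.
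\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The quantity $M$ is continuous in $T$, and it is at most $C_1\epsilon$ at $T=0$. By Proposition \ref{pro:boot}, $M\le2C_1\epsilon$ and $\|\D\NL\|_{Y^N}\le\epsilon$ for every $T<T_*$. In particular $\|f(t)\|_{L^\infty}$ is bounded, so $T_*=\infty$. Since $\NL$ is a component of $\D\NL$, estimate \eqref{eq:lin2} gives on $[0,\infty)$
\begin{equation}\label{eq:final}
\|f\|_{X^{N-1}}\lesssim\|f_{\rm in}\|_{H^N}+\|\NL\|_{Y^N}\lesssim\epsilon,
\end{equation}
with a constant depending only on $N,\alpha,B_*$. This proves (1) and the bound on the first term in (2).

For $k\ne0$, incompressibility gives
\[
t|\wh{U^2}|\le\big(|\eta|+|\eta-kt|\big)|\wh{U^2}|\le\big(|\eta|+|k,l|\big)|\wh U| .
\]
Hence $\jb t\|U^2_{\neq}\|_{H^{N-2}}\lesssim\|U_{\neq}\|_{H^{N-1}}$, which completes (2).

Finally, $N-1\ge4$, so \eqref{eq:prod} and \eqref{eq:final} give $\|\NL_0\|_{L^2Z_1^4}\lesssim\nu^{-1/2}\epsilon^2$. Apply \eqref{eq:d1} with $n=2$ to both terms of \eqref{eq:duh}. By \eqref{eq:emb}, \eqref{eq:int} and the Cauchy--Schwarz inequality in time,
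\begin{align*}
\|v(t)\|_{W^{2,\infty}}\lesssim\|\p_zv(t)\|_{Z^2_\infty}
&\lesssim(q_*t)^{-1/3}e^{-\nu t}\epsilon_0+\int_0^t\frac{e^{-\nu(t-\tau)}}{(q_*(t-\tau))^{1/3}}\|\NL_0(\tau)\|_{Z_1^4}\,d\tau\\
&\lesssim(q_*t)^{-1/3}e^{-\nu t}\epsilon_0+q_*^{-1/3}\nu^{-2/3}\epsilon^2 .
\end{align*}
This is (3), and the proof is complete. \qed

\begin{re}
Condition \eqref{eq:mean} was used only in \eqref{eq:w}. It can be weakened to $\|(\overline U{}_0^3,\overline\Theta_0)(0)\|_{H^N}\le\delta\nu$, since by \eqref{eq:s4} this adds only $C\delta M$ to the bound in Lemma \ref{lem:flux}. In particular, it can be dropped when $\epsilon\le\delta\nu$, a case also noted in \cite{HLSX}.
\end{re}

\begin{re}\label{re:q}
The notational convention of \cite{HLSX} takes implicit constants to be independent of $\beta$. Parts (1) and (2) above respect it. It cannot hold for (3) written with $q$ in place of $q_*$, for the following reason.

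Fix $\nu$ and a nonzero Schwartz datum $g=(0,g^2,g^3,0)(y,z)$ that is divergence free and has zero mean in $z$. Apply the supposed estimate to multiples of $g$ whose amplitude tends to zero. The integral in \eqref{eq:duh} is quadratic in the amplitude, so we would get $\|S(t)g\|_{L^\infty}\le C_g(qt)^{-1/3}$ uniformly in $\beta$. Take $t=B_\beta^{-3/4}$ and let $|\beta|\to\infty$. Then $qt\to\infty$, while $t\sup\omega\to0$. By \eqref{eq:S}, $S(t)g\to(g^2,g^3)\ne0$ uniformly, which is a contradiction.
\end{re}

\end{document}
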